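# Continua on which every nontrivial homeomorphism is minimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct one-dimensional continua whose homeomorphism group is non-discrete and on which every homeomorphism other than the identity is minimal. This answers both questions in Section 4 of Akin and Rautio's paper *Chain transitive homeomorphisms on a space: all or none*. We also realize every countable group as the full homeomorphism group of a one-dimensional continuum so that all elements of infinite order are minimal. Finally, we determine exactly which locally compact groups are homeomorphism groups of Slovakian spaces.

## 1. Introduction

For a compact metric space X, let H(X) be its homeomorphism group with the uniform topology. This is a Polish group. A continuous map X → X is *minimal* if all its forward orbits are dense. Minimality implies topological transitivity, which implies chain transitivity. Following [AR], X is *Slovakian* if it has at least three points, H(X) is nontrivial, and every non-identity element of H(X) is topologically transitive.

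### Previous results

Downarowicz, Snoha and Tywoniuk [DST] constructed *Slovak spaces*: continua with H(X) ≅ ℤ on which every non-identity homeomorphism is minimal.

Akin and Rautio [AR] obtained larger groups with weaker dynamics. They realized every finitely generated group as H(X) with all homeomorphisms chain transitive (Example 4.1). Their final construction (Example 4.9) gives a non-discrete H(X) that acts topologically transitively and consists of chain transitive maps. They asked:

1. Is there a Slovakian space X with H(X) not discrete?
2. Is there a nontrivial space X whose topologically transitive homeomorphisms are dense in H(X)?

Later work produced almost Slovak spaces [BCO], decomposable Slovak spaces, and continua with trivial homeomorphism group that admit a minimal map [BČF]. Boroński, Činč and Foryś-Krawiec [BČF, Question 1.1] asked which groups are H(X) for a continuum X admitting a minimal map. Bernshteyn and Frisch [BF] showed that every countably infinite group acts freely on the Cantor set with all elements of infinite order minimal. There the acting group is far smaller than the full homeomorphism group.

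To my knowledge, Questions 1 and 2 have remained open, and all Slovakian spaces in the literature have H(X) ≅ ℤ.

### New results

Let νₙ: ℝ → [0,∞), n ≥ 1, be continuous, even, subadditive functions with νₙ(0) = 0. Put

$$\nu=\sum_n\nu_n,\qquad G_\nu=\{t\in\mathbb R:\nu(t)<\infty\}.$$

Give the group $G_\nu$ the metric |s−t| + ν(s−t).

**Theorem A.** *If $\{0\}\ne G_\nu\ne\mathbb R$, there is a one-dimensional continuum X such that H(X) is isomorphic to $G_\nu$ as a topological group, and every non-identity homeomorphism of X is minimal and uniquely ergodic.*

**Corollary.** *Questions 1 and 2 have positive answers, even with "minimal" in place of "topologically transitive".*

*Proof.* Take νₙ(t) = |sin(π n! t)|. Then ν(1/m!) ≤ 2π/m, so $G_\nu$ is not discrete. Since ∫₀¹ νₙ = 2/π, dominated convergence shows that νₙ does not tend to 0 everywhere. Hence $G_\nu\ne\mathbb R$. For the resulting X, the minimal homeomorphisms form the complement of a non-isolated point of H(X). ∎

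Slovakian spaces are connected [AR, Theorem 4.7], so dimension one is the least possible.

**Theorem B.** *For every countable group Γ there is a one-dimensional continuum X such that H(X) is discrete and isomorphic to Γ, and every homeomorphism of infinite order is minimal. Moreover, X admits a noninvertible minimal map.*

This settles the realization question of [BČF] quoted above for all countable groups. A finite-order homeomorphism of a continuum is chain transitive [AR, §2], so Theorem B also strengthens [AR, Example 4.1].

**Theorem C.** *If X is Slovakian, every locally compact subgroup of H(X) is discrete. A locally compact group is isomorphic to H(X) for some Slovakian X if and only if it is nontrivial, countable, discrete and torsion-free.*

Theorem B, and hence the "if" part of Theorem C, uses the theorem of [BF]. Theorem A uses only classical results. Section 6 records a correction to the "none" half of [AR].

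## 2. Tools

We use a version of the graph-closure method of [DST]. Let 𝔻 be the closed unit disc in ℂ.

**Lemma 1.** *Let N be a locally compact separable metric space, and let Fₙ (n ∈ I, with I countable) be pairwise disjoint closed nowhere dense subsets. Let uₙ: N∖Fₙ → 𝔻 be continuous, and let Wₙ ⊂ N×𝔻 be the closure of its graph. Put F = ⋃Fₙ and*

$$Y=\{(y,(z_n))\in N\times\mathbb D^I:(y,z_n)\in W_n\text{ for all }n\},$$

*with projection q: Y → N.*

*(a) The map q is a proper surjection and is injective over N∖F. The coordinates (y,zₙ) identify q⁻¹(Fₙ) homeomorphically with Wₙ ∩ (Fₙ×𝔻).*

*(b) Suppose yₗ ∉ F and (yₗ,uₙ(yₗ)) → (y,w) with y ∈ Fₙ. Then the points q⁻¹(yₗ) converge to the point over y with zₙ = w. Moreover, q⁻¹(N∖F) is dense in Y.*

*Proof.* The set Y is closed in $N\times\mathbb D^I$, and each Wₙ projects onto N. Off Fₘ, the coordinate zₘ equals the continuous function uₘ. Since the Fₘ are disjoint, this gives (a) and the first part of (b). Density follows because N∖F is dense in N, by Baire's theorem. ∎

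A continuous surjection π: X → M of compact metric spaces is *almost one-to-one* if its singleton fibres have dense union in X.

**Lemma 2.** *If π is almost one-to-one and π(A) is dense in M, then A is dense in X. In particular, a continuous lift of a minimal map is minimal.*

*Proof.* The closure of A maps onto M, so it contains every singleton fibre. ∎

We also use two standard facts. If M and all fibres of π are connected, then X is connected. A compact metric space that maps to a zero-dimensional metric space with fibres of dimension at most 1 has dimension at most 1 (Hurewicz; see [HW, Theorem VI 7]).

## 3. Proof of Theorem A

We attach hairs to one leaf of a solenoid. Each hair carries a label from a Cantor set, and the feet of the hairs with a given label form a coset of $G_\nu$. The nearby leaves force every homeomorphism to preserve the labels. Rescaling hairs by a cocycle is familiar from dynamics on the Lelek fan and on fences; see [ČDV].

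### 3.1. The group

Write $G=G_\nu$. The function ν is lower semicontinuous on ℝ, so the metric of G is complete. For ε > 0, the sets $\{g:\sum_{n>m}\nu_n(g)<\varepsilon\}$, m ≥ 1, cover G. A countable Euclidean-dense subset of such a set is 3ε-dense in it for the metric of G. Thus G is a Polish group.

As a proper subgroup of ℝ, G has empty interior. It is an $F_\sigma$ set, so it is meagre, and so is ℚG = {qg : q ∈ ℚ, g ∈ G}. Choose λ > 0 outside ℚG and replace νₙ(t) by νₙ(λt). This replaces G by an isomorphic topological group, and lets us assume

$$G\cap\mathbb Q=\{0\}.\tag{1}$$

Let P ⊂ [0,1] be a Cantor set. Fix g₀ > 0 in G and a continuous surjection ρ: P → [0,g₀]. Then

$$\rho(P)+G=\mathbb R.\tag{2}$$

Choose a sequence (pₖ) in P all of whose tails are dense, and put sₖ = ν₁+⋯+νₖ.

### 3.2. The hairs

Let ℤ₂ be the 2-adic integers and N = ℤ₂×ℝ. The clopen sets

$$A_k=2^{k^2}(1+4\mathbb Z_2),\qquad k\ge1,$$

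are pairwise disjoint and converge to 0. Define a continuous function on (ℤ₂∖{0})×ℝ by

$$u(c,t)=\begin{cases}e^{ip_k}\,e^{-s_k(t-\rho(p_k))},&c\in A_k,\\0,&c\notin\bigcup_kA_k.\end{cases}$$

Let W ⊂ N×𝔻 be the closure of its graph. With $e^{-\infty}=0$, put

$$Z_p=\{(t,re^{ip}):t\in\mathbb R,\ 0\le r\le e^{-\nu(t-\rho(p))}\},\qquad Z=\bigcup_{p\in P}Z_p,\qquad B=\mathbb R\times\{0\}.$$

Thus Zₚ is the line B with a nondegenerate segment attached at each t ∈ ρ(p)+G. In particular, Zₚ contains a simple triod. For p ≠ p′ we have $Z_p\cap Z_{p'}=B$.

**Lemma 3.** *The part of W over c = 0 is {0}×Z. Every point of {0}×Zₚ is a limit of points (cₗ,tₗ,u(cₗ,tₗ)) with*

$$c_l\in A_{k_l}\setminus\mathbb Z,\qquad k_l\to\infty,\qquad p_{k_l}\to p.\tag{3}$$

*Proof.* Suppose graph points over (cₗ,tₗ) converge to (0,t,z). If z = 0, then (t,z) ∈ Z. Otherwise, eventually $c_l\in A_{k_l}$, where kₗ → ∞ and $p_{k_l}\to p=\arg z\in P$. For every m,

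$$\liminf_l s_{k_l}(t_l-\rho(p_{k_l}))\ge s_m(t-\rho(p)).$$

Hence (t,z) ∈ Zₚ.

Conversely, let $(t,re^{ip})\in Z_p$, put x = t−ρ(p), and fix ε > 0. Choose x′ ∉ G within ε of x. We have $e^{-s_k(x)}\ge r$ for all k, while $e^{-s_k(x')}\to0$. By the intermediate value theorem, for all large k there is xₖ between x and x′ with $|e^{-s_k(x_k)}-r|<\varepsilon$. Take k large with pₖ close to p, and take the graph point over (c, xₖ+ρ(pₖ)) for any c ∈ Aₖ∖ℤ. Letting ε → 0 gives the required sequence. ∎

**Lemma 4.** *The translations (c,t) ↦ (c,t+g), g ∈ G, lift to a jointly continuous action of G on W that sends (c,t,0) to (c,t+g,0).*

*Proof.* For k ∈ ℕ∪{∞}, g ∈ G and x ∈ ℝ, set

$$\beta_k(g,x)=\sum_{n\le k}\bigl(\nu_n(x+g)-\nu_n(x)\bigr).$$

The n-th term has absolute value at most νₙ(g). So for fixed g the series converges uniformly in x, and

$$|\beta_k(g,x)|\le\nu(g),\qquad|\beta_k(g,x)-\beta_k(g',x)|\le\nu(g-g').$$

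Therefore β is jointly continuous in (k,g,x).

Let k(c) = k on Aₖ and k(0) = ∞. For (c,t,z) ∈ W with z ≠ 0, define

$$g(c,t,z)=\bigl(c,\ t+g,\ z\,e^{-\beta_{k(c)}(g,\,t-\rho(\arg z))}\bigr),$$

and put g(c,t,0) = (c,t+g,0). This is a continuous map G×W → N×ℂ; continuity at z = 0 follows from |β| ≤ ν(g). It sends (c,t,u(c,t)) to (c,t+g,u(c,t+g)). Since the graph is dense in W, the map takes values in W and is an action. ∎

### 3.3. The continuum

Let Σ = N/⟨(1,−1)⟩ be the dyadic solenoid, with elements [c,t]. It is a compact connected abelian group in which L = {[0,t] : t ∈ ℝ} is dense. Its characters are χᵣ, r ∈ ℤ[1/2], where $\chi_r[0,t]=e^{2\pi irt}$.

Apply Lemma 1 with Fₙ = {−n}×ℝ and uₙ(c,t) = u(c+n,t−n), for n ∈ ℤ. This gives

$$Y=\{(c,t,(z_n)):(c+n,t-n,z_n)\in W\text{ for all }n\in\mathbb Z\}.$$

The homeomorphism D(c,t,(zₙ)) = (c+1,t−1,(zₙ₊₁)) generates a free, proper, cocompact action on Y. Hence

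$$X=Y/\langle D\rangle$$

is compact and metrizable. Let π: X → Σ be the induced projection. The natural map

$$Y\longrightarrow\{((c,t),x)\in N\times X:[c,t]=\pi(x)\}\tag{4}$$

is a proper continuous bijection, so it is a homeomorphism.

Let $Y_c$ be the slice of Y with first coordinate c. Each slice maps injectively into X. For c ∉ ℤ, the coordinate t identifies $Y_c$ with ℝ. The coordinates (t,z₀) identify Y₀ with Z, and the other integer slices are its images under powers of D.

By Lemma 1, π is almost one-to-one. Its fibres are points or copies of compact star-shaped subsets of 𝔻. Hence X is a continuum.

*Dimension.* The space Z is the union of the closed set B and the compact sets {(t,z) ∈ Z : |t| ≤ m, |z| ≥ 1/m}, m ≥ 1. The map arg z sends each of these compact sets to P. Its fibres embed in G×[0,1], where G has the Euclidean topology and so is zero-dimensional. Hurewicz's theorem and the countable sum theorem give dim Z = 1. The parts of Y over ℤ₂×[0,½] and ℤ₂×[½,1] are compact, embed in X, and cover X. Projecting them to ℤ₂ gives dim X = 1.

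*Dynamics.* By Lemma 4, G acts continuously on Y, coordinate by coordinate, and commutes with D. So G acts continuously on X, with

$$\pi(gx)=\pi(x)+[0,g].$$

This defines a continuous injective homomorphism G → H(X).

Let g ≠ 0. By (1), no nontrivial character of Σ is trivial on [0,g]. Rotation by [0,g] is therefore minimal and uniquely ergodic. By Lemma 2, g is minimal on X. Every g-invariant probability measure projects to Haar measure, and π is injective over the complement of the Haar-null set L. So g is uniquely ergodic on X.

It remains to prove that G → H(X) is onto. The open mapping theorem for Polish groups then makes it a topological isomorphism.

### 3.4. There are no other homeomorphisms

Fix h ∈ H(X).

**Step 1: a normal form.** This step adapts the standard description of maps of solenoids [Sc, K].

The fibres of π are contractible. By the Vietoris–Begle theorem, π induces an isomorphism on Ȟ¹(·;ℤ), which is the group of homotopy classes of maps to the circle. Every map from Σ to the circle is homotopic to a unique character. Thus r ↦ [χᵣ∘π] identifies ℤ[1/2] with Ȟ¹(X;ℤ).

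The automorphism h* of this group is multiplication by some κ = ±2ʲ, with j ∈ ℤ. Let α be the automorphism of Σ given by multiplication by κ, and put f = πh − απ. Every χᵣ∘f is null-homotopic.

Fix x₀ ∈ X. There are unique continuous functions τᵣ: X → ℝ with τᵣ(x₀) = 0 and $\chi_r(f(x)-f(x_0))=e^{2\pi i\tau_r(x)}$. By uniqueness, τᵣ is additive in r, so τᵣ = rτ₁. Characters separate points, so f − f(x₀) = [0,τ₁]. Consequently

$$\pi h(x)=\alpha\pi(x)+[c_0,\tau(x)]\tag{5}$$

for some c₀ ∈ ℤ₂ and some continuous τ: X → ℝ. Since [n,t] = [0,t+n] for n ∈ ℤ, we may assume that c₀ = 0 or c₀ ∉ ℤ.

For $c\in2^{|j|}\mathbb Z_2$ we have α[c,t] = [κc,κt]. Let y ∈ Y lie over such a point (c,t), and let x be its image in X. Define $\tilde h(y)$ to be the point of Y over

$$(\kappa c+c_0,\ \kappa t+\tau(x))$$

whose image in X is h(x). By (4) and (5), $\tilde h$ is well defined and continuous on a neighbourhood of Y₀. It maps $Y_c$ injectively into $Y_{\kappa c+c_0}$.

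The slice Y₀ contains a triod, so it has no continuous injection into ℝ. Hence c₀ = 0, and $\tilde h$ maps Y₀ = Z injectively into itself.

**Step 2: labels are preserved.** Let y ∈ Zₚ. By Lemmas 3 and 1(b), y is a limit of points $y_l\in Y_{c_l}$ satisfying (3). For large l, the point $\tilde h(y_l)$ lies in $Y_{\kappa c_l}$.

Suppose κ ≠ 1. Then κcₗ is nonzero and lies outside ⋃Aₖ for large l. Indeed, if j ≠ 0, its valuation kₗ²+j is not a square for large l. If κ = −1, its odd part is 3 modulo 4. So the z₀-coordinate of $\tilde h(y_l)$ is 0, and in the limit $\tilde h(y)\in B$. Thus $\tilde h$ injects Zₚ into B, which is impossible because Zₚ contains a triod.

Therefore κ = 1. Now the z₀-coordinate of $\tilde h(y_l)$ lies in $[0,1]e^{ip_{k_l}}$. Passing to the limit gives

$$\tilde h(Z_p)\subset Z_p\quad\text{for every }p\in P.\tag{6}$$

**Step 3: the displacement is constant.** Since $B=Z_p\cap Z_{p'}$ for p ≠ p′, (6) gives $\tilde h(B)\subset B$. Thus

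$$\tilde h(t,0)=(t+\theta(t),0).$$

The function θ is continuous and bounded, because τ is. In particular, $\tilde h(B)=B$.

Fix t ∈ ℝ. By (2), choose p with t ∈ ρ(p)+G. The hair

$$J=\{(t,re^{ip}):0<r\le e^{-\nu(t-\rho(p))}\}$$

is nonempty and connected, and has (t,0) in its closure. By (6) and injectivity, $\tilde h(J)\subset Z_p\setminus B$. The first coordinates of $\tilde h(J)$ therefore form a connected subset of ρ(p)+G. This set contains no interval, so they take a single value. By continuity, that value is t+θ(t). Hence θ(t) ∈ G.

So θ: ℝ → ℝ is continuous and takes values in a set with empty interior. It is therefore a constant g ∈ G. Thus h and g agree on the image of B in X. That image projects onto L, so it is dense by Lemma 2. Hence h = g, and Theorem A is proved. ∎

## 4. Proof of Theorem B

We use the following result, stated in the abstract and in §1.1 of [BF].

**Theorem (Bernshteyn–Frisch).** *Let Λ be a countably infinite group, and let (Sₙ) be a countable family of infinite subsets of Λ. There is a nonempty closed shift-invariant set $C\subset\{0,1\}^\Lambda$ on which Λ acts freely, such that Sₙx is dense in C for every n and every x ∈ C.*

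### 4.1. An action on a continuum

The Baire category argument in the next lemma, in the closure of the coboundaries, follows the method of Glasner and Weiss [GW].

**Lemma 5.** *For every countable group Δ there are a Cantor set C, a continuum M, a covering map C×ℝ → M, written (x,t) ↦ [x,t], and an action of Δ on M with the following properties.*

1. *The covering is injective on C×J for every interval J of length at most ½, and on every line {x}×ℝ.*
2. *The images of these lines, called leaves, partition M. The group Δ permutes the leaves freely and preserves their parameters up to translation.*
3. *Every half-leaf {[x,t] : t ≥ t₀} is dense.*
4. *Every element of Δ of infinite order is minimal on M.*

*Proof.* Let Λ = Δ×⟨T⟩, with T of infinite order. By the Bernshteyn–Frisch theorem, Λ acts freely on a compact zero-dimensional metric space C with every element of infinite order minimal. The space C is infinite and T is minimal, so C is a Cantor set.

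A *cocycle* is a continuous function ω: Λ×C → ℝ with ω(λμ,x) = ω(λ,μx)+ω(μ,x). It defines an action

$$\lambda(x,t)=(\lambda x,\ t+\omega(\lambda,x))$$

on C×ℝ. The cocycles form a Fréchet space under uniform convergence in x for each λ. Put ω₀(δTⁿ,x) = n for δ ∈ Δ. For continuous f: C → ℝ, put ∂f(λ,x) = f(λx)−f(x).

Let Ω be the set of ω in the closure of {ω₀+∂f : f continuous} that satisfy $\|\omega(T,\cdot)-1\|_\infty<\tfrac12$. It is a nonempty Baire space.

Fix δ ∈ Δ of infinite order and a nonempty open set V ⊂ C×ℝ. Let Ω(δ,V) consist of those ω ∈ Ω for which every ⟨δ,T⟩-orbit meets V. For ω ∈ Ω, every T-orbit meets the compact set C×[0,2]. So it suffices to test points of that set, and compactness shows that Ω(δ,V) is open.

To prove that it is dense, fix ω₀+∂f ∈ Ω. Choose a nonempty open set U ⊂ C and an open interval J with

$$\{(y,f(y)+s):y\in U,\ s\in J\}\subset V.$$

Choose m with 1/m < |J|, and points y₁,…,yₘ ∈ U in distinct Λ-orbits. Let E ⊂ Λ be a finite symmetric set containing the identity, and let R ≥ 1 be an integer. Choose clopen neighbourhoods Uₗ of yₗ such that the sets $E^RU_l$ are pairwise disjoint. Define

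$$b=\sum_{l=1}^m\frac{l}{mR}\sum_{n=0}^{R-1}\mathbf 1_{E^nU_l}.$$

Then b is continuous, b(yₗ) = l/m, and |∂b(λ,x)| ≤ 1/R for λ ∈ E. For E and R large, the cocycle ω = ω₀+∂(f+b) therefore lies in Ω and is as close as we wish to ω₀+∂f.

Consider any point (x,t), and put t′ = t−f(x)−b(x). Since δ is minimal on C, the closure of the ⟨δ,T⟩-orbit of (x,t) under ω contains all the points

$$(y,\ t'+n+f(y)+b(y)),\qquad y\in C,\ n\in\mathbb Z.$$

Some number t′+n+l/m lies in J. Taking y = yₗ shows that the orbit meets V. Thus Ω(δ,V) is dense.

By Baire's theorem, choose ω in Ω(δ,V) for every δ of infinite order and every V in a countable base. The map T increases t by an amount strictly between 1/2 and 3/2. Hence M = (C×ℝ)/⟨T⟩ is compact and metrizable, and the quotient map is a covering. This bound and the freeness of Λ on C give properties 1 and 2.

Every leaf is dense because T is minimal on C. In particular, M is connected. Every two-sided orbit of an infinite-order δ ∈ Δ is dense by the choice of ω. On a compact space, omega limit sets are nonempty, closed and invariant, so the forward orbits are dense too. This applies both to the translation flow and to δ, and gives properties 3 and 4. ∎

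### 4.2. Making the leaves rigid

We use branch points of distinct orders, as in the rigid dendrites of de Groot and Wille [dGW].

Apply Lemma 5 to Δ = Γ×⟨S⟩, with S of infinite order, and put

$$\Delta^-=\{\gamma S^{-n}:\gamma\in\Gamma,\ n\ge0\}.$$

Fix x₀ ∈ C. By property 3, choose numbers tⱼ (j ≥ 1) with tⱼ₊₁ > tⱼ+1 such that the points mⱼ = [x₀,tⱼ] are dense in M. Call the points δmⱼ, for δ ∈ Δ⁻ and j ≥ 1, *centres*. They are distinct, and each compact leaf segment contains only finitely many of them.

Let Kⱼ be the union of j distinct radii of 𝔻. Choose a continuous surjection ηⱼ: [−1,1] → Kⱼ with ηⱼ(±1) = 0. Choose pairwise disjoint nonempty clopen sets Cₖ ⊂ C∖{x₀}, k ≥ 1, converging to x₀. Define

$$u_j[x,t]=\eta_j(5k(t-t_j))\qquad\text{for }x\in C_k,\ |t-t_j|\le\tfrac1{5k},$$

and put uⱼ = 0 elsewhere on M.

The boxes in this definition are disjoint and converge to mⱼ. Hence uⱼ is continuous off mⱼ. The closure Wⱼ of its graph over M∖{mⱼ} has fibre Kⱼ over mⱼ. Also, uⱼ vanishes on the leaf segment {[x₀,t] : |t−tⱼ| < ¼}. So uⱼ is continuous along every parametrized leaf.

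Let

$$X=\{(m,(z_{\delta,j})):(\delta^{-1}m,z_{\delta,j})\in W_j\text{ for all }\delta\in\Delta^-,\ j\ge1\}.$$

By Lemma 1, the projection π: X → M is almost one-to-one. Its fibre over δmⱼ is a copy of Kⱼ, and its other fibres are points. So X is a continuum.

The section σ(m) = (m,(uⱼ(δ⁻¹m))) is continuous along each parametrized leaf. For a compact leaf segment I, the set π⁻¹(I) is therefore a finite tree. It is the arc σ(I), with a copy of Kⱼ attached by its point 0 at σ(δmⱼ) for each centre δmⱼ ∈ I. Cover M by finitely many boxes C×[a,a+¼] and project their preimages to C. Hurewicz's theorem gives dim X = 1.

For a = γSⁿ with γ ∈ Γ and n ≥ 0, the formula

$$\hat a\,(m,(z_{\delta,j}))=(am,(z_{a^{-1}\delta,j}))$$

defines a continuous lift of a to X. These lifts embed Γ in H(X). By Lemma 2, $\hat a$ is minimal whenever a has infinite order. In particular, $\hat S$ is minimal. It is noninvertible because m₁ is a centre and Sm₁ is not.

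Define the *order* of x ∈ X as the supremum of those n for which there are n arcs with endpoint x that are otherwise pairwise disjoint. The union of such arcs is the image of a path. By path lifting to C×ℝ, every path in M lies in a compact leaf segment. So the union lies in one of the trees π⁻¹(I). It follows that, for j ≥ 1, the points of order j+2 are exactly the points σ(δmⱼ) with δ ∈ Δ⁻.

Let h ∈ H(X). Then hσ(mⱼ) = σ(δⱼmⱼ) for some δⱼ ∈ Δ⁻. All the points σ(mⱼ) lie in one path component, so all the points δⱼmⱼ lie on one leaf. Since Δ permutes the leaves freely, δⱼ = δ is independent of j. The points σ(mⱼ) are dense by Lemma 2. Hence πh = δπ.

Thus h maps fibres onto fibres, and δ maps the set of centres onto itself. This means δΔ⁻ = Δ⁻, that is, δ ∈ Γ. Now h and $\hat\delta$ agree on all singleton fibres, so $h=\hat\delta$.

We have shown that H(X) ≅ Γ. A countable Polish group is discrete, so Theorem B follows. ∎

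## 5. Proof of Theorem C

Let X be Slovakian. By [AR, Theorem 4.7], X is connected and H(X) is torsion-free.

If all powers of h are uniformly within (diam X)/4 of the identity, then h is not topologically transitive, so h is the identity. Hence H(X) has no small subgroups. By the Gleason–Yamabe theorem [MZ], every locally compact subgroup of H(X) is a Lie group. If such a subgroup is not discrete, X carries a nontrivial continuous flow φᵗ. We show that this is impossible.

Choose x₀ not fixed by the flow, and x₁ ≠ x₀. Choose a continuous f: X → [0,1] with f(x₀) = 1 that vanishes near x₁. For small d > 0, the function

$$a(x)=\int_0^d f(\varphi^sx)\,ds$$

vanishes near x₁ and is positive at x₀. Moreover, t ↦ a(φᵗx) is 1-Lipschitz for every x.

For 0 < ε < 1, put $\psi(x)=\varphi^{\varepsilon a(x)}x$. On the orbit of x, this map is induced by t ↦ t+εa(φᵗx). That is an increasing bijection of ℝ which commutes with translation by the stabilizer of x. So ψ is a continuous bijection of X, and hence a homeomorphism.

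For small ε, ψ moves x₀. It also fixes a neighbourhood of x₁ pointwise. Since X has no isolated points, ψ is not topologically transitive. This contradicts the assumption that X is Slovakian.

If H(X) itself is locally compact, it is therefore discrete, and it is countable because it is separable. Conversely, Theorem B realizes every nontrivial countable torsion-free group on a Slovakian continuum. ∎

## 6. A correction concerning the "none" half of [AR]

Theorem 1.3 of the November 2015 arXiv version of [AR] concerns compact metric spaces whose clopen components have dense union and diameters tending to zero. It asserts that such a space either has a nonempty proper clopen H(X)-invariant set or admits a chain transitive homeomorphism. This fails when the components have infinitely many homeomorphism types. We have not used that statement.

Let Qₙ, n ≥ 0, be pairwise non-homeomorphic nondegenerate continua. Let Vₙ be the one-point compactification of ℕ×(Qₙ ⊔ Qₙ₊₁), with added point vₙ. Let E and O be the one-point compactifications of the disjoint unions of the Vₙ with n even and n odd, respectively. The space X = E ⊔ O satisfies the hypotheses.

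A nonempty clopen H(X)-invariant set contains one of the components Qₙ, and hence all components of that type. It then contains their limit points, and so contains components of the adjacent types. By induction and density, it is all of X.

Now let f ∈ H(X). The point vₙ is the only common limit point of the components of types Qₙ and Qₙ₊₁, so f fixes it. Hence f fixes the added point of E, and f(Vₙ) ⊂ E for large even n. For even n, all components of types Qₙ and Qₙ₊₁ in E lie in Vₙ. Thus f(Vₙ) ⊂ Vₙ for large even n. Since Vₙ is a proper clopen set, f is not chain transitive.
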